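\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\PP}{\mathbb{P}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\be}{\mathbf{e}}\newcommand{\bff}{\mathbf{f}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\lk}{lk}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spin}{Spin}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thm0}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Zariski pairs and superisolated singularities]
{Zariski pairs and the embedded topology of superisolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

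\begin{abstract}
A Zariski pair of plane curves gives two superisolated surface singularities
with the same abstract link. They are known to have distinct embedded topology
when the Alexander polynomials of the curves differ. We study the remaining
case. For irreducible curves of degree $d\ge18$ and genus at least $3$, with any
number of nodes and fewer than $d^2/6$ cusps, we prove that the link in $S^5$
depends only on the degree and the numbers of nodes and cusps. The bound on the
cusps is sharp. Thus one topological type of surface singularities can contain
arbitrarily large Zariski tuples of tangent cones, and arbitrarily many
$\mu$-constant deformation classes. In contrast, torsion divisors can
distinguish singularities whose tangent cones have abelian fundamental group.
\end{abstract}
\maketitle

\section*{Introduction}

This paper compares the embedded topology of plane curves with that of surface
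singularities in $\CC^3$. A germ $f=f_d+f_{d+1}+\cdots$ is \emph{superisolated}
\cite{Lue} if its tangent cone $C=\{f_d=0\}\subset\PP^2$ is reduced and
$f_{d+1}$ does not vanish on $\Sing C$. Its \emph{embedded topological type} is
the homeomorphism type of the pair $(S^5,K_f)$, where $K_f$ is the link. This is
equivalent to the topological type of the germ $(\CC^3,\{f=0\})$ \cite{Sae}.

The manifold $K_f$ and the characteristic polynomial of the monodromy depend
only on the combinatorics of $C$. Artal \cite{Art} showed that the Jordan form
is determined by the combinatorics and the Alexander polynomial of $C$, and
that it detects the latter. In this way Zariski pairs gave counterexamples to a
conjecture of Yau.

Many Zariski pairs, however, have equal Alexander polynomials. They are
distinguished by non-abelian covers, or by torsion divisors and splitting
numbers as in the work of Artal, Bannai, Shirane and Tokunaga \cite{ABST}. Do
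the corresponding singularities have distinct embedded topology? For arithmetic
Zariski pairs this is \cite[Problem~3.8]{ALM}. Eyral and Oka \cite{EO}, and
later Eyral, Ishikawa and Oka \cite{EIO}, separated such singularities in the
$\mu^*$-constant and $\mu$-constant strata, and the expectation in \cite{EIO}
is that their embedded topologies differ as well. See \cite{EIOT} for a recent
account of the problem.

Our main result shows that a large class of Zariski tuples is invisible in the
singularity. We call a curve \emph{cuspidal} if it is irreducible and has only
nodes and ordinary cusps.

\begin{thm0}\label{thm1}
Let $C,C'$ be cuspidal curves of degree $d\ge18$ and geometric genus $g\ge3$,
each with $\delta$ nodes and $\kappa$ cusps, where $6\kappa<d^2$. Then any two
superisolated singularities with tangent cones $C$ and $C'$ have smoothly
isotopic links in $S^5$.
\end{thm0}

There is no further condition on $\delta$, and none on the fundamental groups.
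The statement fails for $6\kappa=d^2$ (Remark~\ref{rem:sharp}). Within its
range it answers \cite[Problem~3.8]{ALM} positively, since Galois conjugate
curves have the same $d,\delta,\kappa$. It applies to the branch curves of
generic projections of all sufficiently polarized surfaces, and this gives the
next result.

We say that two germs are \emph{$\mu$-equivalent} if they are joined by a chain
of holomorphic $\mu$-constant families, changes of coordinates and
multiplications by units. For plane curve germs, this is the same as
topological equivalence.

\begin{thm0}\label{thm2}
For every $r$ there are $r$ superisolated singularities in $\CC^3$ such that:
\begin{enumerate}[label=\rm(\arabic*)]
\item they have the same embedded topological type;
\item their tangent cones form a Zariski $r$-tuple of cuspidal curves;
\item none is $\mu$-equivalent to another one or to its complex conjugate.
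\end{enumerate}
\end{thm0}

Torsion divisors behave differently. Let $D,B$ be smooth curves of degrees
$3\le d_1<d_2$, and let $n\geq2$ divide $d_1$, $d_2$ and all the intersection
numbers $(D,B)_P$. Following \cite{ABST}, put
\[
\tau=\sum_P\frac{(D,B)_P}{n}P-\frac{d_2}{n}H|_D\ \in\ \Pic^0(D)[n],
\qquad H=\mathcal O_{\PP^2}(1).
\]

\begin{thm0}\label{thm3}
Among curves $D+B$ with fixed combinatorics, $\ord\tau$ is determined by the
embedded topological type of a superisolated singularity with tangent cone
$D+B$. For each $n\ge3$ this gives as many topological types as there are
divisors of $n$, all with the same abstract link and the same Jordan form, and
with $\pi_1(\PP^2\setminus(D+B))$ abelian.
\end{thm0}

In \S\ref{sec:links} we describe the link and reduce Theorem~\ref{thm1} to the
construction of a homology cobordism between the exteriors of the curves.
Theorem~\ref{thm3} is proved in \S\ref{sec:torsion}. In \S\ref{sec:covers} we
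study the intersection form of the cyclic cover, and in \S\ref{sec:cancel} we
build the cobordism. Theorem~\ref{thm2} is proved in \S\ref{sec:ex}. We do not
classify the singularities with $6\kappa\geq d^2$, nor those whose tangent
cones have other singular points.

The method of \S\ref{sec:cancel}, stable classification followed by
cancellation, is that of Kreck \cite{Kre} and Hambleton--Kreck \cite{HK}, based
on Bass \cite{Bass}. Lee and Wilczy\'nski \cite{LW} used it, with hyperbolic
forms on the augmentation ideal, for surfaces with cyclic group. Here the
curves are singular, their groups are not cyclic, and the exteriors need not be
homeomorphic. The cobordism becomes a product only after passing to $S^5$.

\section{Links and cyclic covers}\label{sec:links}

Let us fix some notation. Let $C=\{F=0\}$ be a reduced curve of degree $d$. Let
$N$ be a regular neighborhood of $C$, made of Milnor balls and a tube, and let
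$M$ be the closure of $\PP^2\setminus N$. Let $p:S^5\to\PP^2$ be the Hopf map.
We regard $F$ both as a section of $H^d$ and as a function on $S^5$. Then
\[
\tilde M=\{u\in p^{-1}(M)\mid F(u)>0\}
\]
is a $\ZZ/d$-cover of $M$, and $p^{-1}(M)=\tilde M\times_{\ZZ/d}S^1$. We put
$\Lambda=\ZZ[t]/(t^d-1)$, so that $H_*(M;\Lambda)=H_*(\tilde M)$.

A smooth function $h:S^5\to\CC$ is \emph{admissible} if, on each circle
$p^{-1}(P)$ with $P\in\Sing C$, it has no zeros and has degree $d+1$.

\begin{lem}\label{lem:model}
For $h$ admissible and $\varepsilon>0$ small, $K=\{F+\varepsilon h=0\}$ is a
submanifold of $p^{-1}(N)$. It is isotopic in $p^{-1}(N)$ to the link of any
superisolated singularity with $f_d=F$.
\end{lem}

\begin{proof}
We claim that $0$ is a regular value for small $\varepsilon$, uniformly for $h$
in a compact family of admissible functions. The zeros are close to
$p^{-1}(C)$, and $F$ is a submersion over the smooth part of $C$. Near a
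singular point $F=\rho\,G(x,y)$, with $G$ holomorphic and $\rho$ smooth and
nowhere zero. At a zero, $|G|$ is comparable to $\varepsilon$. By
{\L}ojasiewicz's inequality, $|dG|\ge c\,\varepsilon^{a}$ with $c>0$ and $a<1$.
In the directions $x,y$ the differential of $F+\varepsilon h$ is
$\rho\,dG+O(\varepsilon)$, so it is onto. This proves the claim.

The admissible functions form a path-connected set. Finally,
$f(\varepsilon u)=\varepsilon^d(F+\varepsilon h_\varepsilon)(u)$, where
$h_\varepsilon$ tends to the admissible function $f_{d+1}|_{S^5}$.
\end{proof}

From now on we take $h$ supported over the interiors of the Milnor balls.
Outside them, $K$ coincides with $p^{-1}(C)$.

\begin{defin}
A \emph{matching} of $C$ and $C'$ is an orientation-preserving diffeomorphism
$\varphi:(N,C)\to(N',C')$ that preserves the singular points, together with an
isomorphism $\Phi:H|_N\to H|_{N'}$ over $\varphi$ such that $\Phi^{\otimes d}$
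takes $F$ to $F'$.
\end{defin}

A matching identifies $\partial M$ with $\partial M'$ and
$\partial\tilde M$ with $\partial\tilde M'$.

\begin{prop}\label{prop:lift}
Suppose that $C,C'$ are matched, and that there is a smooth cobordism $W$ from
$M$ to $M'$, a product on the boundary, such that:
\begin{enumerate}[label=\rm(\roman*)]
\item $\pi_1(W)=\ZZ/d$, and the universal cover $\tilde W$ extends $\tilde M$
and $\tilde M'$, compatibly with the matching;
\item $H_*(W,M;\Lambda)=H_*(W,M';\Lambda)=0$.
\end{enumerate}
Then the links $K$ and $K'$ are smoothly isotopic in $S^5$.
\end{prop}

\begin{proof}
The matching gives an $S^1$-equivariant diffeomorphism
$p^{-1}(N)\to p^{-1}(N')$ which pulls $F'$ back to a positive multiple of $F$.
By Lemma~\ref{lem:model} we may assume that it takes $K$ to $K'$. Let $X,X'$ be
the exteriors of $K,K'$ in $S^5$, and let $X_N=X\cap p^{-1}(N)$. Put
\[
Q=\tilde W\times_{\ZZ/d}S^1,\qquad Y=(X_N\times[0,1])\cup Q .
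\]
Then $Y$ is a $6$-dimensional cobordism from $X$ to $X'$, a product on the
boundary. The map $\arg(F+\varepsilon h):X\to S^1$ extends to $Y$, by
$[w,z]\mapsto z^d$ on $Q$. The fiber of this last map is $\tilde W$, so
$\pi_1(Q)=\ZZ$ and $\pi_1(p^{-1}M)\to\pi_1(Q)$ is onto. By van Kampen's
theorem, $\pi_1(X)\to\pi_1(Y)$ is onto.

The Milnor fiber is simply connected, so $\pi_1(X)\to\pi_1(S^1)$ is an
isomorphism. Hence so is $\pi_1(X)\to\pi_1(Y)$. By excision,
\[
H_*(Y,X;\ZZ[\ZZ])=H_*(Q,p^{-1}M;\ZZ[\ZZ])=H_*(\tilde W,\tilde M)=0 .
\]
The same holds for $X'$, so $Y$ is an $h$-cobordism. As
$\operatorname{Wh}(\ZZ)=0$, the $s$-cobordism theorem gives a diffeomorphism
$X\to X'$ extending the given one on the boundary. We obtain an
orientation-preserving diffeomorphism $(S^5,K)\to(S^5,K')$. It is isotopic to
the identity of $S^5$ by Cerf's theorem, since $\Theta_6=0$.
\end{proof}

\section{Torsion divisors and links}\label{sec:torsion}

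\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $C=D+B$, and note that $n$ divides $d=d_1+d_2$. The link has a canonical
normal framing, the Milnor framing. Writing $x^+$ for the push-off, we get a
pairing
\[
\theta:H_2(K;\ZZ)\times H_2(K;\ZZ/n)\to\ZZ/n,\qquad\theta(x,y)=\lk(x^+,y),
\]
which is an invariant of $(S^5,K)$ up to sign.

Let $D^\circ$ be the part of $D$ outside the Milnor balls. In the resolution
graph, $D$ and $B$ are the only non-rational curves, and their genera differ.
So $p^{-1}(D^\circ)$ is the unique piece of the JSJ decomposition of $K$ whose
base has the genus of $D$ (see \cite{Neu}). The image
$\mathcal T\subset H_2(K;\ZZ)$ of its second homology is therefore preserved by
homeomorphisms. It is generated by the tori $p^{-1}(\gamma)$, for loops
$\gamma\subset D^\circ$. We show that the values of $\theta$ on
$\mathcal T\times H_2(K;\ZZ/n)$ generate a group of order $\ord\tau$.

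The strict transform of $\{f=0\}$ under the blow-up of the origin is smooth,
retracts onto $C$, and is bounded by $K$. On it $D\cdot B=d_1d_2$,
$(D+B)\cdot D=-d_1$ and $(D+B)\cdot B=-d_2$. So its intersection form vanishes
modulo $n$, and
\[
p_*:H_2(K;\ZZ/n)\to H_2(N;\ZZ/n)=(\ZZ/n)[D]\oplus(\ZZ/n)[B]
\]
is onto.

Choose a push-off $\gamma^+\subset\partial M$ of $\gamma$ that lifts to a loop
$\tilde\gamma$ in $\tilde M$. Then $\lk(\gamma^+,D)+\lk(\gamma^+,B)\equiv0$
modulo $d$. Let $\phi$ be a Hopf fiber, and let $m$ be a lift of a meridian of
$D$ along which $F$ has degree $1$. The Milnor push-off of $p^{-1}(\gamma)$
lies in $\{F>0\}$, so its class is $\tilde\gamma\times(\phi-dm)$. Modulo $n$
this is the class of $p^{-1}(\gamma^+)$. If $\Delta\subset\PP^2$ is a disk
bounded by $\gamma^+$, then $p^{-1}(\gamma^+)$ bounds $p^{-1}(\Delta)$. For
$p_*y=a[D]+b[B]$ we get
\[
\theta(p^{-1}(\gamma),y)=\pm\Delta\cdot p_*y=\pm(b-a)\lk(\gamma,B)\in\ZZ/n .
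\]
Now $\lk(\cdot,B)$ is the monodromy of the cover of $D$ given by
$w^n=F_B/\ell^{d_2}$, with $\ell$ a linear form. The divisor of this function
is $n$ times a representative of $\tau$. By Kummer theory, the image of the
monodromy has order $\ord\tau$. This proves the first assertion.

For the second we follow Shimada's construction \cite{Shim} (see also
\cite{Shir}). Take $D$ smooth of degree $n$, any $\tau\in\Pic^0(D)[n]$, and a
fixed large integer $e$. Choose a reduced divisor $\mathfrak d\in|eH+\tau|$.
Then $n\mathfrak d$ is cut out by a form $F_0$ of degree $ne$, and
$B=\{F_0+F_DG=0\}$ is smooth for a general form $G$. The combinatorics of $D+B$
does not depend on $\tau$.

After resolving the contacts, $B$ has self-intersection $d_2^2-d_1d_2>0$. By
Nori's weak Lefschetz theorem \cite{Nori}, its meridian is central in
$\pi_1(\PP^2\setminus C)$. The quotient by this meridian is the cyclic group
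$\pi_1(\PP^2\setminus D)$, so $\pi_1(\PP^2\setminus C)$ is abelian. The
Alexander polynomials thus agree, and so do the Jordan forms \cite{Art}.
\end{proof}

\section{Cyclic covers of cuspidal curves}\label{sec:covers}

In this section and the next, $C$ and $C'$ are as in Theorem~\ref{thm1}. We
write $s=t-1$, $I=s\Lambda$ and $\bar t=t^{-1}$, so that $\bar s=-\bar ts$.

\subsection{The Alexander module}
The following argument is modeled on Nori's \cite{Nori}.

\begin{lem}\label{lem:perfect}
The commutator subgroup of $\pi_1(M)$ is perfect, that is,
$H_1(M;\Lambda)=0$.
\end{lem}

\begin{proof}
Let $A=H_1(M;\Lambda)$. As $H_1(M)=\ZZ/d$ is cyclic, $sA=A$. If $A\ne0$, it has
a simple quotient $k=\Lambda/\fp$ with $s\notin\fp$. This gives a finite
non-abelian quotient $\Gamma$ of $\pi_1(M)$, an extension of $\ZZ/d$ by $k$.
The conjugates of a meridian $\mu$ in $\Gamma$ have the form $a\mu$ with
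$a\in k$. Since $s$ is invertible in $k$, two of them commute only if they are
equal.

Blow up each cusp three times, so that the total transform has normal
crossings. The strict transform $\hat C$ has $\hat C^2=d^2-6\kappa>0$, so it is
nef and big. By the Hodge index theorem, its preimage in the normal
$\Gamma$-cover is connected. Each component of the preimage has a canonical
inertia generator, conjugate to $\mu$. If two components meet, their generators
commute, because the local groups are abelian. So all these generators are
equal. Then $\mu$ is central in $\Gamma$. As it normally generates $\Gamma$,
this is a contradiction.
\end{proof}

\subsection{Spin structures}
Since $c_1(T\PP^2\oplus H)$ is even, $T\PP^2\oplus H$ has a unique spin
structure.

\begin{lem}\label{lem:match}
There is a matching of $C$ and $C'$ that preserves the induced spin structures
on $TN\oplus H$ and $TN'\oplus H$.
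\end{lem}

\begin{proof}
Near each singular point choose coordinates and a frame of $H$ in which the
equation is $xy$ or $x^2-y^3$. This defines $(\varphi,\Phi)$ on the Milnor
balls. The remaining parts of $C$ and $C'$ are connected surfaces of the same
type, so $\varphi$ extends over $C$. As $H$ has degree $d$ on both curves,
$\Phi$ extends over $C$ as well.

Choose a retraction $r$ of the tube onto $C$ and an isomorphism $H\cong r^*H$.
Then $(r,F)$ identifies the tube with a neighborhood of the zero section of
$H^d|_C$. Making corresponding choices for $C'$, we extend $(\varphi,\Phi)$ to
a matching. Let $\omega\in H^1(N;\ZZ/2)$ be the difference of the two spin
structures.

We may multiply $\Phi|_C$ by a map $a:C\to S^1$ that equals $1$ on the balls.
Every class in $H^1(N;\ZZ)$ is represented by such a map. The normal derivative
of $\varphi$ is then multiplied by $a^d$, so $\omega$ changes by $(d+1)[a]$. If
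$d$ is even, we are done.

Let $d$ be odd, and let $\Sigma\subset N$ be a smooth curve of degree $d$ close
to $C$. It is obtained from $C$ by inserting $\delta$ annuli and $\kappa$
one-holed tori, and $H^1(N;\ZZ/2)$ injects in $H^1(\Sigma;\ZZ/2)$. On $\Sigma$
we have $TN\oplus H=T\Sigma\oplus H^d\oplus H$. The bundle $H^d\oplus H$ has a
canonical spin structure, its determinant being the square of $H^{(d+1)/2}$. So
$\Sigma$ inherits a spin structure, with quadratic form $q$.

By the estimate in Lemma~\ref{lem:model}, $\varphi(\Sigma)$ is isotopic to a
smooth curve close to $C'$, through zero sets of sections of $H^d$. It has a
form $q'$ in the same way, and $\varphi^*q'-q=\omega|_\Sigma$. Smooth curves of
degree $d$ form a connected family, so $q$ and $q'$ have the same Arf
invariant.

Let $v\in H_1(\Sigma;\ZZ/2)$ be dual to $\omega|_\Sigma$. The equality of the
Arf invariants means that $q(v)=0$, and so $\varphi^*q'(v)=0$. As $\omega$
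vanishes on the balls, $v$ is represented by a simple closed curve in the
connected surface obtained by removing them. The Dehn twist along this curve
changes $\varphi^*q'$ by $\langle v,\cdot\rangle$. Composing $\varphi|_C$ with
it and extending as before, we obtain $\omega=0$.
\end{proof}

Let $\xi$ be the standard line bundle on $B\ZZ/d$. A \emph{structure} on an
oriented manifold $Z$ is a map $c:Z\to B\ZZ/d$ with a spin structure on
$TZ\oplus c^*\xi$. The section $F$ trivializes $H^d$ over $M$, so
$H|_M\cong c^*\xi$, where $c$ classifies $\tilde M$. Thus $M$ and $M'$ have
structures, and they agree on the boundary under the matching of
Lemma~\ref{lem:match}.

Intersection forms $\lambda$ with values in $\Lambda$ are Hermitian and linear
in the first variable. A form is \emph{even} if each $\lambda(x,x)$ can be
written as $a+\bar a$. A \emph{hyperbolic pair} is a pair of isotropic vectors
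$\be,\bff$ with $\lambda(\be,\bff)=1$. Put $V=H_2(M;\Lambda)$. The ordinary
intersection form of $M$ is zero, because $H_2(M)\to H_2(\PP^2)$ is zero. Hence
$\lambda(V,V)\subset I$.

\begin{lem}\label{lem:surgery}
Let $P$ be obtained from $M$ by surgery on $k$ circles that normally generate
the commutator subgroup, framed so that the structure extends. Then
$\pi_1(P)=\ZZ/d$, the form on $H_2(P;\Lambda)$ is even, and there is an
orthogonal decomposition
\[
H_2(P;\Lambda)=V\oplus\fh_1\oplus\dots\oplus\fh_k .
\]
Here $\fh_j$ is spanned by a hyperbolic pair $\be_j,\bff_j$, and $\be_j$ is the
belt sphere of the $j$-th surgery.
\end{lem}

\begin{proof}
We have $H_2(P;\Lambda)=\pi_2(P)$, and $w_2$ vanishes on it because it comes
from $B\ZZ/d$. So the form is even, by Wall's self-intersection formula.

Let $M^\circ$ be the exterior of the circles. By Lemma~\ref{lem:perfect},
$H_1(M^\circ;\Lambda)=0$. This gives an exact sequence
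\[
0\to H_2(M^\circ;\Lambda)\to H_2(P;\Lambda)\to\Lambda^k\to0,
\]
whose last map is the intersection with the $\be_j$. So there are classes
$\bff_j$ dual to the $\be_j$. By evenness we can add combinations of the
$\be_j$ to them so that $\lambda(\bff_i,\bff_j)=0$. The orthogonal complement
of the $\fh_j$ is isometric to
$H_2(M^\circ;\Lambda)/\langle\be_1,\dots,\be_k\rangle=V$.
\end{proof}

\subsection{The intersection form}

\begin{defin}
A \emph{block} in a Hermitian $\Lambda$-module $U$ is a set of vectors
$y_1,y_2,z_1,z_2$, each pairing with $U$ into $I$, such that
\[
\lambda(y_i,y_j)=\lambda(z_i,z_j)=0,\qquad\lambda(z_i,y_j)=s\,\delta_{ij}.
\]
\end{defin}

Put $\Lambda_0=\Lambda/(1+t+\dots+t^{d-1})$. Multiplication by $s$ identifies
$\Lambda_0$ with $I$, so on $V$ we can write $\lambda=s\lambda_0$, with
$\lambda_0$ valued in $\Lambda_0$.

\begin{lem}\label{lem:ranks}
\begin{enumerate}[label=\rm(\roman*)]
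\item For every maximal ideal $\fp$ of $\Lambda_0$, the rank of $\lambda_0$
modulo $\fp$ is at least $6$.
\item For $t=e^{2\pi ij/d}$ with $0<j<d$, the complex Hermitian form $\lambda$
has rank at least $7$, and indices $b^+,b^-\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p_a=(d-1)(d-2)/2=g+\delta+\kappa$. Then $\chi(M)=p_a+g+1-\kappa$.

Let $k$ be a field to which $\Lambda$ maps, with $t\neq1$ in $k$. The manifold
$M$ has the homotopy type of a $2$-complex, and after inverting $s$ its
homology with coefficients in $\Lambda$ lies in degree $2$. Thus
$V\otimes k=H_2(M;k)$ has dimension $\chi(M)$, and the kernel of the form is
$H_2(\partial M;k)$.

Any circle bundle whose fiber is a meridian is $k$-acyclic. So the only
contributions to $H_2(\partial M;k)$ come from the trefoil exteriors at the
cusps. Each contributes dimension $1$ if $t^2-t+1=0$ in $k$, and $0$ otherwise.
The rank is therefore at least
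\[
\chi(M)-\kappa>p_a+g+1-d^2/3>7 .
\]
This proves (i) for $s\notin\fp$, and the rank bound in (ii).

Suppose that $s\in\fp$. Take simple closed curves $\gamma_1,\dots,\gamma_{2g}$
on $C$, outside the balls, that form a symplectic basis for the normalization.
Let $T_i\subset\partial M$ be the torus of meridians over $\gamma_i$. Let
$\gamma_i^+\subset T_i$ be a push-off that lifts to a loop in $\tilde M$. By
Lemma~\ref{lem:perfect}, the lift bounds a $2$-chain $\Delta_i$.

The boundary of $s\Delta_i$ also bounds an annulus $A_i\subset\partial\tilde M$
that projects onto $T_i$ with degree $\pm1$. So $w_i=s\Delta_i-A_i$ is a class
in $V$ projecting to $\pm T_i$. For $x\in V$ we have
$\lambda(x,w_j)=\bar s\,\lambda(x,\Delta_j)$, since $A_j$ lies in the boundary.
Modulo $s$ we can compute intersections in $M$, and we find
\[
\lambda_0(w_i,w_j)\equiv\pm\,T_i\cdot\gamma_j^+=\pm\,\gamma_i\cdot\gamma_j ,
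\]
where the middle intersection is taken in $\partial M$. The rank modulo $\fp$
is thus at least $2g\ge6$.

It remains to compute $b^\pm$; we may assume $j\le d/2$. The exterior of a
smooth curve of degree $d$ has twisted signature $1-2j(d-j)$ \cite{Rok}. It is
the union of $M$ and the exteriors of the local Milnor fibers, and the corner
tori are acyclic. The local pieces contribute the Tristram--Levine signatures
of the links \cite{Viro}. These are $-1$ for a node, and $0$, $-1$ or $-2$ for
a cusp according as $j<d/6$, $j=d/6$ or $j>d/6$. Novikov additivity and the
ranks computed above give
\[
b^+=p_a+1-j(d-j)-\kappa\,[j\le d/6],\qquad
b^-=g+j(d-j)-\kappa\,[j\ge d/6],
\]
where $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise. Hence
$b^+>d^2/12-3d/2+2\ge2$. If $j<d/6$, then $b^-\geq g$. The class of $C$ is
$2d+2g-2-\kappa\ge2$, so $g\ge\kappa/2-d+2$. For $j\ge d/6$ we get
\[
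b^-\ \ge\ \frac{5d^2}{36}-\frac\kappa2-d+2\ >\ \frac{d^2}{18}-d+2\ \ge\ 2 .
\qedhere
\]
\end{proof}

\begin{prop}\label{prop:block}
The module $V$ contains a block.
\end{prop}

\begin{proof}
It is enough to find one in the quotient $L$ of $V$ by the kernel of $\lambda$.
This is a $\Lambda_0$-lattice in $L_\QQ=\bigoplus_{1<m\mid d}L_m$. Here $L_m$
is a nondegenerate Hermitian space over $\QQ(e^{2\pi i/m})$, or a quadratic
space if $m=2$.

We first work over $R=\Lambda_0\otimes\ZZ_\ell$, for a prime $\ell$. Since
$\lambda$ is even with values in $I$, its matrix on a set of generators is
$A+A^*$, with $A=sS$ for some matrix $S$. Then $\lambda_0=S-\bar tS^*$, so $S$
defines a $(-\bar t)$-quadratic form on a free $R$-module.

Modulo the radical, $R$ is a product of finite fields. By
Lemma~\ref{lem:ranks}(i), the reduced form has a nonsingular summand of rank at
least $6$ over each factor. So it contains two hyperbolic planes. Nonsingular
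quadratic forms over a complete semilocal ring are determined by their
reductions \cite{Wall73}. Hence these planes lift, and they give a block in
$L\otimes\ZZ_\ell$.

By this and Lemma~\ref{lem:ranks}(ii), each $L_m$ has Witt index at least $2$
at every place. The Hasse principle gives a quadruple $w$ in $L_\QQ$ with the
required Gram matrix. Let $G$ be the product over $m$ of the groups
$\mathrm{SU}(L_m)$, with $\Spin(L_2)$ for $m=2$, viewed as a $\QQ$-group.

The complement of $w$ in $L_m$ has rank at least $3$. So by Witt's theorem,
$G(\QQ_\ell)$ acts transitively on the quadruples with this Gram matrix.
Therefore the finite ad\`eles $(g_\ell)$ of $G$ such that $g_\ell w$ lies in
$L\otimes\ZZ_\ell$ for all $\ell$ form a non-empty open set. The group $G$ is
simply connected, and its $\QQ$-simple factors are non-compact at infinity. By
strong approximation \cite[Theorem~7.12]{PR}, this open set contains a rational
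point $g_0$. Then $g_0w$ is a block in $L$.
\end{proof}

\section{Cancellation and homology cobordisms}\label{sec:cancel}

Let $y$ be an isotropic vector, $u\perp y$, and $a+\bar a=\lambda(u,u)$. The
\emph{transvection}
\[
\sigma_{y,u,a}(v)=v+\lambda(v,y)u-\lambda(v,u)y-a\lambda(v,y)y
\]
is an isometry. Let $\fh=\langle\be,\bff\rangle$ be spanned by a hyperbolic
pair. The \emph{transvections of $U\oplus\fh$} are the $\sigma_{\be,u,a}$ and
$\sigma_{\bff,u,a}$ with $u\in U$. We have
\[
\sigma_{\be,u,a}(\alpha\be+\beta\bff+x)
=(\alpha-\lambda(x,u)-a\beta)\be+\beta\bff+(x+\beta u)\qquad(x\in U),
\]
and symmetrically for $\bff$.

\begin{lem}\label{lem:trans}
Let $U$ be a finitely generated even Hermitian module with a block. Let
$v=\alpha\be+\beta\bff+x$ belong to a hyperbolic pair of $U\oplus\fh$, with
$\alpha\equiv1\bmod I$. Then a product of transvections takes $v$ to $\be$.
\end{lem}

\begin{proof}
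The ideal $(\alpha,\beta,\lambda(x,U))$ is $\Lambda$. All the steps below
preserve this property and the congruence on $\alpha$.

\emph{Step 1: we make $\Lambda/(\alpha)$ finite.} Take $u=2su_0$ and
$a=2s\bar s\lambda(u_0,u_0)$. Then $\sigma_{\be,u,a}$ replaces $\alpha$ by
\[
\alpha-2\bar s\lambda(x,u_0)-2s\bar s\beta\lambda(u_0,u_0).
\]
Under each homomorphism $\Lambda\to\CC$, this is a non-zero polynomial function
of $u_0$. For $t\mapsto1$ it equals $1$. Otherwise, note that
$\lambda(u_0,u_0)=2s\bar s$ for $u_0=z_1+sy_1$, and that
$\alpha,\beta,\lambda(x,U)$ do not all vanish. We choose $u_0$ outside the zero
sets of these finitely many polynomials.

\emph{Step 2: we arrange $(\alpha,\lambda(x,U))=\Lambda$.} The map
$\sigma_{\be,cy_1,0}$ replaces $x$ by $x+\beta cy_1$ and preserves the ideal
$\mathfrak a=(\alpha,\lambda(x,y_1))$. Only finitely many maximal ideals $\fp$
contain $\mathfrak a$, and none contains $s$. Choose $c$ so that $c\notin\fp$
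exactly when $\lambda(x,U)\subset\fp$. For such $\fp$ we have $\beta\notin\fp$,
so the new value of $\lambda(x,z_1)$ is $\beta c\bar s\ne0$ modulo $\fp$.
Adding to $c$ a suitable integer multiple of $|\Lambda/\mathfrak a|$, we also
keep $\Lambda/(\alpha)$ finite.

\emph{Step 3: we choose a block with
$(\alpha,\lambda(x,y_1),\lambda(x,y_2))=\Lambda$.} Now $v$ is fixed, and $\fp$
runs over the finitely many maximal ideals containing $\alpha$. Say that $\fp$
\emph{sees} $u$ if $\lambda(x,u)\notin\fp$. By Step~2, every $\fp$ sees some
vector.

For any $u\in U$, the vector
$su-\sum_i\lambda(u,y_i)z_i+t\sum_i\lambda(u,z_i)y_i$ is orthogonal to the
block. By the Chinese remainder theorem, there is thus a vector $u$ orthogonal
to the block which is seen by exactly those $\fp$ that see no vector of the
block. Replace the block by its image under $\sigma_{y_1,u,a}$. This fixes
$y_1,y_2,z_2$ and takes $z_1$ to $z_1+su-asy_1$. Now every $\fp$ sees a vector
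of the block.

For $i\neq j$, the substitution $z_i\mapsto z_i+cz_j$,
$y_j\mapsto y_j-\bar cy_i$ preserves blocks and their spans. With two such
substitutions we arrange that no $\fp$ sees $z_2$. With one more, of the form
$y_2\mapsto y_2+cy_1$, $z_1\mapsto z_1-\bar cz_2$, we arrange that every $\fp$
seeing $y_1$ also sees $y_2$. Then every $\fp$ sees $z_1$ or $y_2$. Finally,
replace $(y_1,z_1)$ by $(z_1,-ty_1)$.

\emph{Step 4.} Write $\lambda(x,y_j)=sb_j$, so that
$(\alpha,b_1,b_2)=\Lambda$. As $\Lambda$ has Krull dimension $1$, Bass's stable
range theorem \cite{Bass} gives $c_1,c_2$ with
$(b_1+\alpha c_1,b_2+\alpha c_2)=\Lambda$. Apply
$\sigma_{\bff,c_1z_1+c_2z_2,0}$. This fixes $\alpha$, and now
$\lambda(x,y_1)$ and $\lambda(x,y_2)$ generate $I$. Choose
$y\in\langle y_1,y_2\rangle$ with $\lambda(x,y)=\alpha-1$, and apply
$\sigma_{\be,y,0}$. We reach an isotropic vector $\be+\beta\bff+x$, which
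equals $\sigma_{\bff,x,-\beta}(\be)$.
\end{proof}

\begin{prop}\label{prop:diffeo}
In Lemma~\ref{lem:surgery}, suppose that the first surgery is a connected sum,
so that $P=P_0\#(S^2\times S^2)$, with $\fh_1$ carried by the second summand.
Let $(\be'_j,\bff'_j)$, $1\le j\le k$, be mutually orthogonal hyperbolic pairs
in $H_2(P;\Lambda)$. Then there is a diffeomorphism of $P$, equal to the
identity on $\partial P$ and inducing the identity on $\pi_1$, that takes
$(\be'_j,\bff'_j)$ to $(\be_j,\bff_j)$ for all $j$.
\end{prop}

\begin{proof}
Let $\mathcal E$ be the group of isometries induced by such diffeomorphisms.
Diffeomorphisms of $S^2\times S^2$ show that it contains the exchange of
$\be_1$ and $\bff_1$, and the change of both their signs.

For every $u\in H_2(P_0;\Lambda)$, the group $\mathcal E$ contains
$\sigma_{\be_1,u,a}$ for some $a$. This is the construction of Wall
\cite{Wall64} and Cappell--Shaneson \cite{CS}. One moves the trivial surgery
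circle in $P_0$ by an isotopy that sweeps out a sphere representing $u$. The
framing returns to itself because $w_2(u)=0$, and isotopy extension gives the
diffeomorphism.

The commutator of the transvections for $u$ and $u'$ is
$\sigma_{\be_1,0,c-\bar c}$, with $c=\lambda(u',u)$. Using the block of
Proposition~\ref{prop:block}, we obtain every $c\in I$. Every $a$ with
$a+\bar a=0$ has the form $c-\bar c$ with $c\in I$. So $\mathcal E$ contains
all the transvections of $\fh_1^\perp\oplus\fh_1$.

For $j>1$, the maps $\sigma_{\be_1,\bff_j,0}$ and $\sigma_{\bff_1,\be_j,0}$
generate $\mathrm{SL}_2(\ZZ)$, acting on $\langle\be_1,\be_j\rangle$ and dually
on $\langle\bff_1,\bff_j\rangle$. Hence some element of $\mathcal E$ takes
$(\be_1,\bff_1)$ to $(\be_j,\bff_j)$. By conjugation, $\mathcal E$ contains all
the transvections of $\fh_j^\perp\oplus\fh_j$.

We now use descending induction on $j$. Suppose that the pairs with index
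greater than $j$ already agree. Then $\be'_j,\bff'_j\in U\oplus\fh_j$, where
$U=V\oplus\fh_1\oplus\dots\oplus\fh_{j-1}$. Since $\lambda(V,V)\subset I$, the
component of $\be_j'$ in $\fh_1\oplus\dots\oplus\fh_j$ reduces modulo $I$ to a
primitive isotropic vector in a sum of $j$ hyperbolic planes over $\ZZ$.

If $j\ge2$, integral transvections take this vector to $\be_j$, by Eichler's
criterion \cite[Proposition~3.3]{GHS}. If $j=1$, it is $\pm\be_1$ or
$\pm\bff_1$, and we use the diffeomorphisms of $S^2\times S^2$. In both cases
Lemma~\ref{lem:trans} then lets us assume that $\be'_j=\be_j$. Now $\bff'_j$ is
isotropic and dual to $\be_j$, so it equals $\sigma_{\be_j,u,a}(\bff_j)$ for
some $u\in U$ and some $a$. Applying the inverse of this transvection completes
the inductive step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix a matching as in Lemma~\ref{lem:match}. The closed manifold
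$Z=M\cup_\varphi-M'$ has a structure. We claim that it is zero in the
corresponding bordism group $\Omega_4^{\Spin}(B\ZZ/d;\xi)$.

The space $B\ZZ/d$ is the circle bundle of $\xi^d$ over $\CC\PP^\infty$. This
gives a Gysin sequence
\[
\Omega_3^{\Spin}(\CC\PP^\infty;\xi\oplus\xi^d)\longrightarrow
\Omega_4^{\Spin}(B\ZZ/d;\xi)\longrightarrow\Omega_4^{\Spin^c}.
\]
The first group is $\Omega_3^{\Spin^c}=0$ for even $d$, and
$\Omega_3^{\Spin}(\CC\PP^\infty)=0$ for odd $d$. The last one is detected by
the signature and $c_1^2$. The signature of $Z$ vanishes by Novikov additivity,
and $c_1$ is a torsion class. The claim follows.

Perform the surgeries of Lemma~\ref{lem:surgery} on $M$ and on $M'$, with the
same number of circles. The resulting manifolds have the same Euler
characteristic, and their structures are normal $1$-smoothings in the sense of
\cite{Kre}. Kreck's theorem \cite[Theorem~2]{Kre} states that, for two such
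manifolds, a diffeomorphism of the boundaries that preserves the structures and
gives a null-bordant union extends to a structure-preserving diffeomorphism
after adding copies of $S^2\times S^2$.

We regard these connected sums, of which we take at least one, as further
surgeries. We obtain manifolds $P$ and $P'$, each the result of $k$ surgeries,
and a diffeomorphism $\Psi:P'\to P$. It extends $\varphi^{-1}$ and respects the
$\ZZ/d$-covers.

The images under $\Psi$ of the hyperbolic pairs of $P'$ are mutually
orthogonal. By Proposition~\ref{prop:diffeo}, we can change $\Psi$ so that it
takes the $j$-th belt sphere of $P'$ to the class $\bff_j$, for all $j$. Let
$W$ be the union of the two traces of the surgeries, glued by $\Psi$. Then
$\pi_1(W)=\ZZ/d$.

The cobordism $W$ is obtained from $M\times[0,1]$ by attaching $k$ handles of
index $2$ and $k$ handles of index $3$. The boundary map between them has
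matrix $\lambda(\bff_j,\be_i)=\delta_{ij}$. Hence $H_*(W,M;\Lambda)=0$, and
dually $H_*(W,M';\Lambda)=0$. We conclude by Proposition~\ref{prop:lift}.
\end{proof}

\begin{rem}\label{rem:sharp}
Pull back Zariski's two sextics with six cusps by the map
$[x:y:z]\mapsto[x^k:y^k:z^k]$, in generic coordinates, with $k\geq3$. We obtain
cuspidal curves with $d=6k$, $\delta=0$ and $\kappa=6k^2=d^2/6$. Their
Alexander polynomials are $t^2-t+1$ and $1$ \cite{Oka}. By \cite{Art}, the
corresponding singularities have distinct embedded topology.
\end{rem}

\section{Examples and $\mu$-constant strata}\label{sec:ex}

The next result needs no restriction on the germs along the deformation. Its
last step is as in \cite{EO,EIOT}.

\begin{prop}\label{prop:mu}
Let $f$ be superisolated, with a cuspidal tangent cone $C$ of degree $d\ge6$.
If $f'$ is $\mu$-equivalent to $f$ and has tangent cone $C'$, then
$(\PP^2,C')$ is homeomorphic to $(\PP^2,C)$.
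\end{prop}

\begin{proof}
The multiplicity \cite{BP} and the spectrum \cite{Var} are constant in
$\mu$-constant families. For $0<\alpha<1$, the colength of the multiplier ideal
$\mathcal J(f^\alpha)$ is the number of spectral numbers that are at most
$\alpha$, the spectrum being normalized in $(0,3)$ (see \cite{Bud}).

We first show that $C'$ is reduced. Choose $j$ with $1/2<j/d\le5/6$, and
$\alpha$ slightly smaller than $j/d$. Let $E$ be the exceptional plane of the
blow-up of the origin, and let $X$ be the strict transform of $\{f=0\}$. The
pair $(E,\alpha C)$ is klt because $\alpha<5/6$. By inversion of adjunction,
$bE+\alpha X$ is klt for every $b<1$. Hence
$\mathcal J(f^\alpha)=\mathfrak m^{j-3}$.

As $f'$ has multiplicity $d$, we have
$\mathcal J(f'^\alpha)\subset\mathfrak m^{j-3}$. Equality holds, since the
colengths agree. Suppose that $C'$ has a multiple component. At a general point
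of it, choose coordinates on the blow-up in which $E=\{z=0\}$ and the component
is $\{y=z=0\}$. The monomial valuation with $\nu(y)=1$ and $\nu(z)=2$ has log
discrepancy $7$ over $\CC^3$. It satisfies $\nu(f')\ge2d+2$ and
$\nu(\mathfrak m)=2$. The equality of ideals then gives
\[
2(j-3)+7>\alpha(2d+2).
\]
This is false for $\alpha$ close to $j/d$, because $2j/d>1$.

So $C'$ is reduced. By A'Campo's formula \cite{AC}, the Lefschetz number of the
$d$-th power of the monodromy is $d\,\chi(\PP^2\setminus C')$. Thus $C'$ has
the same total Milnor number as $C$.

This applies to every germ in a chain of families joining $f$ to $f'$. In a
family of reduced plane curves with constant total Milnor number, the singular
points do not split \cite{Le}. So the family is equisingular, and hence
topologically trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For $1\le a\le r$, let $X_a$ be a product of two curves of genera $2^a+1$ and
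$2^{2r-a}+1$. All these surfaces have $K^2=8\cdot4^r$ and $c_2=4\cdot4^r$.
Their first Betti numbers are pairwise distinct.

Embed $X_a$ by $|5K|$, and let $C_a$ be the branch curve of a generic
projection to $\PP^2$. It is a cuspidal curve \cite{CF}. The classical formulas
for a projection give
\[
d=80K^2,\qquad g=136K^2+1,\qquad\kappa=347K^2-c_2 .
\]
So $d,\delta,\kappa$ do not depend on $a$, and the hypotheses of
Theorem~\ref{thm1} hold. For any superisolated singularities with these tangent
cones, this proves (1).

For (2) we use Kulikov's argument \cite{Kul}. A homeomorphism
$(\PP^2,C_a)\to(\PP^2,C_b)$ preserves nodes and cusps. By the Grauert--Remmert
theorem, it transports the cover $X_a\to\PP^2$ to a generic cover branched
along $C_b$, whose total space is homeomorphic to $X_a$. A generic cover of
degree at least $12$ is determined by its branch curve \cite{Kul,Nem}. Our
covers have degree $25K^2$. So $X_a$ is homeomorphic to $X_b$, and $a=b$.

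Finally, (3) follows from (2) and Proposition~\ref{prop:mu}, since complex
conjugation is a homeomorphism of $\PP^2$.
\end{proof}

\begin{rem}
The branch curve of a generic projection of a K3 surface of degree $e\ge6$ has
$d=3e$, $g=9e/2+1$ and $\kappa=12e-24$, so Theorem~\ref{thm1} applies to it.
Friedman and Teicher \cite{FT} give two K3 surfaces of the same degree whose
branch curve complements have non-isomorphic fundamental groups. By their
computation and Theorem~\ref{thm1}, the embedded topology of a superisolated
singularity does not even determine the fundamental group of the complement of
its tangent cone.
\end{rem}

\end{document}
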